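\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
\large\bf AN ARITHMETIC-GEOMETRIC MEAN FOR COMPLEX\\
HYPERELLIPTIC INTEGRALS OF EVERY GENUS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hd{Abstract.}
The quadratically convergent algorithms of Gauss and Landen are extended to hyperelliptic integrals of the first kind, complete or incomplete, of any genus and with complex branch points. The starting values are given in closed form. The iteration takes square roots only of positive numbers, so no signs have to be chosen and nothing need be known about the periods. It is proved to converge to the principal values of the integrals for all distinct variables in the cut plane, with an explicit error bound. As applications, the symmetric elliptic integrals of all three kinds and their analogues in higher genus are approximated to $N$ bits, uniformly for all positive values of the variables, by $O(\log N)$ elementary operations, and the gamma function at any rational point is computed at the cost of $O(\log N)$ multiplications.

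\hd{Key words.} Hyperelliptic integral, arithmetic-geometric mean, Borchardt mean, error bounds, hypergeometric $R$-function

\hd{AMS subject classifications.} primary 33E05, 65D20; secondary 14H42, 33C65, 41A25

\section{Introduction}

The symmetric elliptic integrals belong to the family
\begin{equation}\label{I}
I_\nu(z_1,\ldots,z_r)=\int_0^\infty t^{\nu/2-1}\prod_{i=1}^r(t+z_i)^{-1/2}\,dt,\qquad \nu=1,\ldots,r-1,
\end{equation}
whose members are multiples of the hypergeometric function $R_{(\nu-r)/2}(\frac12,\ldots,\frac12;z)$. In particular,
\[
R_F(x,y,z)=\tfrac12I_2(x,y,z),\qquad R_J(x,y,z,p)=\tfrac32I_2(x,y,z,p,p),
\]
while $R_C(x,y)=R_F(x,y,y)$ and $R_D(x,y,z)=R_J(x,y,z,z)$. Carlson and Gustafson \cite{CG} approximated these four functions, with error bounds, for each way of dividing the variables into large and small ones. Expansions to all orders in such limits were found later \cite{Lo,KS,KZ}. For general values of the variables one uses the duplication theorem \cite{C95}, or the transformations of Gauss and Landen, which double the number of correct digits at each step. With more variables the integral (\ref{I}) is hyperelliptic, and these transformations no longer apply.

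Section 2 gives an iteration that takes their place in every genus, together with an error bound for complex variables anywhere in the cut plane. The proofs are in Section 3.

Earlier work has met two obstacles. The first is that one cannot go on transforming curves into curves. Richelot's transformation does this in genus 2 \cite{BM}. Donagi and Livn\'e \cite{DL} did it in genus 3 and showed that there is no similar construction in genus $g\geq4$. One can instead iterate the duplication formula for theta constants, which leads to the mean of Borchardt \cite{Bo}. For real branch points this mean gives a determinant of complete integrals \cite{BM,Ja}.

The second obstacle is the choice of square roots when the branch points are complex. In genus 1 the right choices are understood \cite{Cox,CT}. In higher genus Dupont \cite{Du} and Labrande and Thom\'e \cite{LT} used complex Borchardt sequences to pass between periods and theta functions. In general the signs then come from a preliminary numerical approximation. Kieffer \cite{Ki} justified a rule for them in genus 2 when the period matrix is reduced. Elkies and Kieffer \cite{EK} evaluate theta functions in quasi-linear time in any dimension, but the period matrix is part of their input. We know of no earlier quadratically convergent algorithm for general genus that starts from complex branch points alone and is proved to reach a prescribed branch of the integrals.

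We avoid both obstacles by multiplying each theta function by the complex conjugate of another with the same characteristic. After one step the products of theta constants become Gaussian sums over the whole period lattice, and these are positive. The recursion for the constants is then Borchardt's, with $4^g$ terms instead of $2^g$, and three rational recursions carried along with it yield the individual integrals. The identities used are classical. They are the formulas of Thomae and Fay, the substitution behind the duplication formula, and the lattice expansion of a product of theta functions, familiar from bosonization \cite{AMV}. What is new is the algorithm assembled from them and the proof that it converges to the right value. That proof rests on Lemma 4, which says that integration along a straight path always gives the shortest vector in its class modulo twice the periods.

In Section 4 the iteration is combined with the uniform approximation of integrands used in \cite{CG}. The result is an approximation to (\ref{I}) of any desired relative accuracy, whose cost is independent of the sizes of the variables. Section 5 treats the gamma function, and an Appendix supplies two elementary inequalities.

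\section{Results}

Let $g\geq1$ and $n=2g+2$. We assume that $z_1,\ldots,z_n$ are distinct points of the extended complex plane, none of them a negative real number. The values $0$ and $\infty$ are allowed. Square roots have their principal values. Put $(x_i,y_i)=(1,\sqrt{z_i})$ if $z_i$ is finite and $(x_i,y_i)=(0,1)$ if $z_i=\infty$, and let
\[
\ell_i(t)=x_i^2t+y_i^2,\qquad \Delta_{ij}=|x_i^2y_j^2-x_j^2y_i^2|,\qquad w(t)=\prod_{i=1}^n\sqrt{\ell_i(t)}.
\]
For finite variables, $\ell_i=t+z_i$ and $\Delta_{ij}=|z_i-z_j|$. We wish to compute the column vector $u\in\C^g$ with components
\begin{equation}\label{u}
u_k=\int_0^\infty\frac{t^{k-1}\,dt}{w(t)},\qquad k=1,\ldots,g.
\end{equation}
A linear fractional substitution reduces to these any hyperelliptic integral of the first kind along a segment or circular arc with no branch point in its interior. The integral is complete if both $0$ and $\infty$ occur among the $z_i$.

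Errors are measured in the norm
\begin{equation}\label{G}
\|v\|^2=v^*G^{-1}v,\qquad G_{jk}=2\int_{\C}\frac{t^{j-1}\,\bar t^{\,k-1}}{|w(t)|^2}\,dA(t),
\end{equation}
where $dA$ is area and the star denotes conjugate transpose. The iteration computes $G$ as well.

\hd{Starting values.}
A {\em partition} is a subset $T$ of $\{1,\ldots,n\}$, identified with its complement $T'$. Partitions form a group under symmetric difference, written $T+S$. Let $W_T$ be the product of $\sqrt{\Delta_{ij}}$ over all pairs $i<j$ that lie both in $T$ or both in $T'$. Write $x_T=\prod_{i\in T}x_i$ and $y_T=\prod_{i\in T}y_i$. If $|T|=g-1$, let $p_T\in\C^g$ be the column of coefficients of $1,t,\ldots,t^{g-1}$ in $\prod_{i\in T}\ell_i(t)$. On the $4^g$ partitions with $|T|\equiv g+1\pmod2$ define
\begin{equation}\label{start}
\begin{aligned}
a_0(T)&=W_T,& b_0(T)&=\tfrac12W_T(x_Ty_{T'}+x_{T'}y_T)&&\text{if }|T|=g+1,\\
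d_0(T)&=\tfrac14W_T\,\bar p_T\,p_T^{\,t},\quad& c_0(T)&=\tfrac14W_T\,x_Ty_T\,\bar p_T&&\text{if }|T|=g-1,
\end{aligned}
\end{equation}
and let all other values be $0$. Thus $a_0$ and $b_0$ are scalars, $c_0$ is a vector, and $d_0$ is a matrix.

\hd{Iteration.}
For each of the $4^g$ partitions $S$ with $|S|$ even, put
\[
(f*h)(S)=4^{-g}\sum_Tf(T)\,h(T+S),
\]
where $T$ runs over the common domain of $f$ and $h$. For $m\geq0$ let
\begin{equation}\label{iter}
a_{m+1}=\sqrt{a_m*a_m},\quad b_{m+1}=\frac{b_m*b_m}{a_{m+1}},\quad c_{m+1}=\frac{b_m*c_m}{a_{m+1}},\quad d_{m+1}=\frac{a_m*d_m}{a_{m+1}}.
\end{equation}
With $\av f$ denoting the arithmetic mean of the $4^g$ values of $f$, the approximations are
\begin{equation}\label{out}
u^{(m)}=\frac{\av{a_m}}{\av{b_m}}\,\av{d_m}^{-1}\av{c_m},\qquad G^{(m)}=\pi\av{a_m}\av{d_m}^{-1}.
\end{equation}

\hd{Error bounds.}
Two numbers govern the convergence:
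\begin{equation}\label{gL}
\gamma=\min\Big\{\frac12,\ 1-\frac1\pi\max_{z_i\neq0,\infty}|\arg z_i|\Big\},\qquad
L=\ln\Big(32\max\frac{\Delta_{ik}\Delta_{jl}}{\Delta_{ij}\Delta_{kl}}\Big),
\end{equation}
the last maximum being over distinct $i,j,k,l$. Note that $\gamma=1/2$ if all the finite variables have nonnegative real part. Let
\begin{equation}\label{eps}
\epsilon_m=\frac{9^{g+1}}{\gamma}\exp\Big(-\frac{\pi^2\gamma}{L}\,2^m\Big).
\end{equation}

\hd{Theorem 1.}
{\em All values of $a_m$ are positive for $m\geq1$. If $m\geq1$ and $\epsilon_m\leq1/2$, then $\av{b_m}\neq0$, the matrix $\av{d_m}$ is invertible, and
\begin{equation}\label{main}
\|u^{(m)}-u\|\leq\epsilon_m\|u\|,\qquad (1-\epsilon_m)G^{(m)}\leq G\leq G^{(m)},
\end{equation}
where the second statement compares Hermitian matrices. For each component,
\begin{equation}\label{comp}
|u^{(m)}_k-u_k|\leq2g\,\epsilon_m\sqrt{LG_{kk}/\pi}.
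\end{equation}
Moreover, for every $S$,
\begin{equation}\label{gauss}
\lim_{m\to\infty}a_m(S)^2=\frac{(2\pi^2)^g}{\det G}.
\end{equation}}

Each $a_{m+1}(S)^2$ is an arithmetic mean of geometric means of the numbers $a_m(T)^2$. Hence (\ref{gauss}) is a counterpart, for arbitrary complex branch points, of Gauss's formula for the arithmetic-geometric mean. For fixed $g$ and $\gamma$, a relative error of $2^{-N}$ in (\ref{main}) is reached in $\log_2N+\log_2L+O(1)$ steps. Thus the cross ratios of the variables enter the count only through an iterated logarithm. The work in each step is exponential in $g$, as in other methods based on theta functions.

\hd{Examples.}
If $g=1$ and $z_4=\infty$, then $u=2R_F(z_1,z_2,z_3)$. Let $w_1=|z_2-z_3|^{1/2}$, and define $w_2,w_3$ cyclically. On the partitions $\emptyset,\{1,4\},\{2,4\},\{3,4\}$ we have
\[
a_0=(0,w_1,w_2,w_3),\qquad b_0=\tfrac12(0,w_1\sqrt{z_1},w_2\sqrt{z_2},w_3\sqrt{z_3}),
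\]
and $c_0=d_0=\frac14(w_1w_2w_3,0,0,0)$. The first two approximations to $R_F(2,3,4)=0.5840828\ldots$ are $0.58398$ and $0.584083$. In genus 2, with $w^2=t(1+t^4)$, one step gives $2.515$ for $u_1=u_2=\frac14B(\frac18,\frac38)=2.5189\ldots$\,.

\hd{General period lattices.}
The iteration is not tied to hyperelliptic curves. Let $\tau$ be a symmetric $g\times g$ matrix with $Y=\im\tau$ positive definite, let $\Omega$ be an invertible complex matrix, and put
\begin{equation}\label{lat}
\Lambda=\Omega(\Z^g+\tau\Z^g),\quad G=\Omega Y\Omega^*,\quad H(v,v')=v'^*G^{-1}v,\quad\|v\|^2=H(v,v).
\end{equation}
The alternating form $\im H$ is integral and unimodular on $\Lambda$. For a characteristic $\alpha=(\alpha',\alpha'')$ in the group $(\frac12\Z/\Z)^{2g}$, let $\theta_\alpha(v)=\theta[\alpha](\Omega^{-1}v,\tau)$ be Riemann's theta function. Given $u\in\C^g$, start (\ref{iter}) on this group with
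\begin{equation}\label{start2}
\begin{aligned}
a_0(\alpha)&=|\theta_\alpha(0)|^2,& b_0(\alpha)&=\theta_\alpha(u)\,\overline{\theta_\alpha(0)},\\
d_0(\alpha)&=\overline{\nabla\theta_\alpha(0)}\,\nabla\theta_\alpha(0)^t,\qquad& c_0(\alpha)&=\theta_\alpha(u)\,\overline{\nabla\theta_\alpha(0)}.
\end{aligned}
\end{equation}

\hd{Theorem 2.}
{\em Suppose that $L>0$, $0<\gamma\leq1$, and
\begin{equation}\label{hyp}
|\re H(u,\lambda)|\leq(1-\gamma)\|\lambda\|^2,\qquad\|\lambda\|^2\geq\pi/L
\end{equation}
for every nonzero $\lambda\in\Lambda$. Then $a_m>0$ for $m\geq1$, and $a_m\to\det(2Y)^{-1/2}$. If $m\geq1$ and $\epsilon_m\leq1/2$, the approximations (\ref{out}) exist and satisfy (\ref{main}). They are unchanged if $a_0,d_0$ are multiplied by a common positive factor and $b_0,c_0$ by a common nonzero complex factor.}

\medskip
The first condition in (\ref{hyp}) holds for some $\gamma>0$ exactly when $u$ is the unique shortest vector of $u+2\Lambda$. Theorem 2 applies to the period lattice of any algebraic curve. However, we obtain closed starting values and verify (\ref{hyp}) only in the hyperelliptic case.

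\section{Proofs}

We first identify all terms of the iteration with sums over $\Lambda$, which gives Theorem 2. We then show that the starting values (\ref{start}) are a case of (\ref{start2}), and that the numbers (\ref{gL}) satisfy (\ref{hyp}).

For $\lambda=\Omega(p+\tau q)$ with $p,q\in\Z^g$, define
\[
\psi_\alpha(\lambda)=(-1)^{2\alpha'\cdot p+2\alpha''\cdot q},\qquad\chi_\alpha(\lambda)=(-1)^{p\cdot q}\psi_\alpha(\lambda).
\]
Both depend only on $\lambda$ modulo $2\Lambda$. The $\psi_\alpha$ are the $4^g$ characters of $\Lambda/2\Lambda$, whereas
$\chi_\alpha(\lambda+\mu)=\chi_\alpha(\lambda)\chi_\alpha(\mu)(-1)^{\im H(\lambda,\mu)}$.
Let $\sigma_\alpha(v)=\exp(\frac\pi2\xi^tY^{-1}\xi)\,\theta_\alpha(v)$, where $\xi=\Omega^{-1}v$. The quasiperiodicity of $\theta_\alpha$ takes the form
\begin{equation}\label{quasi}
\sigma_\alpha(v+\mu)=\chi_\alpha(\mu)\,e^{\pi H(v,\mu)+\pi\|\mu\|^2/2}\,\sigma_\alpha(v),\qquad\mu\in\Lambda,
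\end{equation}
and every entire solution of (\ref{quasi}) is a multiple of $\sigma_\alpha$ \cite[Chap.~II, \S1]{Mu}.

\hd{Lemma 1.}
{\em With $Z=\det(2Y)^{1/2}$,
\begin{equation}\label{prod}
Z\,\sigma_\alpha(v)\overline{\sigma_\alpha(v')}=\sum_{\lambda\in\Lambda}\chi_\alpha(\lambda)\exp\pi\big[H(v+\lambda,v')-H(v,\lambda)-\tfrac12\|\lambda\|^2\big].
\end{equation}}

\hd{Proof.}
Call the sum $P(v,v')$. Replacing $\lambda$ by $\lambda-\mu$ shows that it satisfies (\ref{quasi}) in $v$. Replacing $\lambda$ by $-\lambda$ shows that $P(v,v')=\overline{P(v',v)}$. Hence $P$ is a constant multiple of $\sigma_\alpha(v)\overline{\sigma_\alpha(v')}$. To find the constant we average over $\C^g/\Lambda$. The function
\begin{equation}\label{diag}
e^{-\pi\|v\|^2}P(v,v)=\sum_\lambda\chi_\alpha(\lambda)\,e^{-\pi\|\lambda\|^2/2}\,e^{2\pi i\im H(\lambda,v)}
\end{equation}
has mean $1$. The function $e^{-\pi\|v\|^2}|\sigma_\alpha(v)|^2$ equals $e^{-2\pi y^tY^{-1}y}|\theta[\alpha](\xi,\tau)|^2$, where $y=\im\xi$. By Parseval's formula in $\re\xi$, its mean is $\int_{\mathbb R^g}e^{-2\pi x^tYx}dx=1/Z$. \quad$\Box$

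\medskip
For $s>0$, and for $\psi$ equal to any $\psi_\alpha$ or $\chi_\alpha$, let
\begin{gather*}
e_s(\lambda,v)=\exp\big(-\pi s[\tfrac12\|\lambda\|^2+H(v,\lambda)]\big),\\
B_s(\psi;v)=\sum_\lambda\psi(\lambda)e_s(\lambda,v),\qquad C_s(\psi;v)=\sum_\lambda\psi(\lambda)(v+\lambda)e_s(\lambda,v).
\end{gather*}
Then $C_s(\psi;0)=0$. Let $A_s(\psi)=B_s(\psi;0)$, and let
\[
D_s(\psi)=\sum_\lambda\psi(\lambda)(I-\pi s\lambda\lambda^*G^{-1})e_s(\lambda,0)
\]
be the Jacobian matrix of $C_s(\psi;v)$ at $v=0$.

If $a_0,d_0$ are multiplied by $k>0$ and $b_0,c_0$ by $kF\neq0$, then $a_m,d_m$ are multiplied by $k$ and $b_m,c_m$ by $kF^{2^m}$. This proves the last assertion of Theorem 2. We use this freedom to multiply all of (\ref{start2}) by $Z$ and to replace $\theta_\alpha(u)$ by $\sigma_\alpha(u)$.

\hd{Lemma 2.}
{\em With this normalization, for $m\geq1$ and $s=2^m$,
\begin{equation}\label{closed}
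\begin{aligned}
a_m(\alpha)&=A_s(\psi_\alpha)>0,& b_m(\alpha)&=B_s(\psi_\alpha;u),\\
d_m(\alpha)&=\pi G^{-1}D_s(\psi_\alpha),\qquad& c_m(\alpha)&=\pi G^{-1}C_s(\psi_\alpha;u).
\end{aligned}
\end{equation}}

\hd{Proof.}
The terms of degree $0$ and $1$ in $\bar v'$ in (\ref{prod}) give
\[
B_1(\chi_\alpha;v)=Z\sigma_\alpha(v)\overline{\theta_\alpha(0)},\qquad\pi G^{-1}C_1(\chi_\alpha;v)=Z\sigma_\alpha(v)\overline{\nabla\theta_\alpha(0)}.
\]
Thus the four equations (\ref{closed}) hold for $m=0$ with $\chi_\alpha$ in place of $\psi_\alpha$.

The average of $\psi_\alpha(\lambda)\psi_{\alpha+\beta}(\mu)$ over $\alpha$ is $\psi_\beta(\mu)$ if $\lambda\equiv\mu\pmod{2\Lambda}$, and is $0$ otherwise. The average of $\chi_\alpha(\lambda)\chi_{\alpha+\beta}(\mu)$ has the same value. The congruent pairs are given, once each, by $\lambda=\lambda_1+\lambda_2$ and $\mu=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2\in\Lambda$, and then
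\[
\psi_\beta(\mu)=\psi_\beta(\lambda_1)\psi_\beta(\lambda_2),\qquad e_s(\lambda,v)e_s(\mu,v)=e_{2s}(\lambda_1,v)e_{2s}(\lambda_2,0).
\]
Therefore, whether the left sides are formed with the $\psi_\alpha$ or with the $\chi_\alpha$,
\begin{align*}
(B_s*B_s)(\beta)&=A_{2s}(\psi_\beta)\,B_{2s}(\psi_\beta;v),\\
(B_s*C_s)(\beta)&=A_{2s}(\psi_\beta)\,C_{2s}(\psi_\beta;v).
\end{align*}
In the second line we wrote $v+\mu=(v+\lambda_1)-\lambda_2$ and dropped the part that is odd in $\lambda_2$. Putting $v=0$ in the first line gives $A_s*A_s=A_{2s}^2$. Differentiating the second at $v=0$ gives $A_s*D_s=A_{2s}D_{2s}$.

Since $\psi_\beta$ is a character, Poisson summation expresses $A_{2s}(\psi_\beta)$ as a sum of positive Gaussians over a translate of the dual lattice. Hence $A_{2s}(\psi_\beta)$ is the positive square root of $(A_s*A_s)(\beta)$, and (\ref{closed}) follows by induction. \quad$\Box$

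\hd{Proof of Theorem 2.}
Lemma 2 gives positivity. It also gives $a_m\to1$ in the present normalization, and hence the limit $1/Z$ for (\ref{start2}).

Averaging (\ref{closed}) over $\alpha$ leaves only the terms $\lambda=2\mu$. Put $q_\mu=e^{-2\pi s\|\mu\|^2}$ and $h_\mu=2\pi sH(u,\mu)$. Pairing $\mu$ with $-\mu$, we find
\[
\av{a_m}=\sum_\mu q_\mu,\qquad\av{b_m}=\sum_\mu q_\mu\cosh h_\mu,
\]
\[
\av{c_m}=\pi G^{-1}\big(\av{b_m}u-R\big),\qquad\av{d_m}=\pi\av{a_m}G^{-1}(I-Q),
\]
where
\[
R=\sum_\mu2\mu\,q_\mu\sinh h_\mu,\qquad Q=\frac{4\pi s}{\av{a_m}}\sum_\mu q_\mu\,\mu\mu^*G^{-1}.
\]
Let
\[
\eta=\sum_{\mu\neq0}4\pi s\|\mu\|^2e^{-2\pi s\gamma\|\mu\|^2},\qquad y=\frac{2\pi^2\gamma s}{L}.
\]
The assumption $\epsilon_m\leq1/2$ implies $y\geq2(g+1)\ln9>4g$. Hence $4\pi s\|\mu\|^2\geq1$ for $\mu\neq0$, and inequality (\ref{A1}) of the Appendix gives $\eta\leq\epsilon_m/3\leq1/6$.

By (\ref{hyp}), $q_\mu e^{|\re h_\mu|}\leq e^{-2\pi s\gamma\|\mu\|^2}$. Since $|\cosh h|\leq e^{|\re h|}$, $|\sinh h|\leq|h|e^{|\re h|}$, and $|h_\mu|\leq2\pi s\|u\|\|\mu\|$, it follows that
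\[
|\av{b_m}-1|\leq\eta,\qquad\|R\|\leq\eta\|u\|.
\]
The operator $Q$ is self-adjoint with respect to $H$, and $0\leq Q\leq\eta I$ because $\av{a_m}\geq1$. Thus the approximations exist, and $(G^{(m)})^{-1}=G^{-1}(I-Q)$ lies between $(1-\eta)G^{-1}$ and $G^{-1}$. Finally,
\[
u^{(m)}-u=(I-Q)^{-1}\big(Qu-R/\av{b_m}\big),
\]
whose norm is at most $\frac65(\eta+\frac65\eta)\|u\|\leq\epsilon_m\|u\|$. \quad$\Box$

\medskip
Now let $X$ be the compact Riemann surface $w^2=\prod\ell_i(t)$, and let $\omega$ be the column of differentials $t^{k-1}dt/w$. Choose a canonical homology basis, and let $\Omega$ and $\Omega\tau$ be the two period matrices of $\omega$. Then $\Lambda$ is the period lattice, and the matrices $G$ in (\ref{G}) and (\ref{lat}) agree by Riemann's bilinear relations.

\hd{Lemma 3.}
{\em Let $\kappa=|\det\Omega|/(2\pi)^g$. The characteristics can be labeled by partitions, compatibly with the operation $*$, so that $a_0,d_0$ in (\ref{start2}) are $\kappa$ times those in (\ref{start}), and $b_0,c_0$ in (\ref{start2}) are $\kappa F$ times those in (\ref{start}), for some $F\neq0$.}

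\hd{Proof.}
We use the following classical facts.

(a) There is a bijection $\alpha$ from the partitions with $|T|\equiv g+1\pmod2$ to the characteristics, and an isomorphism $\beta$ from the even partitions to the characteristics, such that $\alpha(T+S)=\alpha(T)+\beta(S)$. If $|T|\leq g+1$, the function $\theta_T=\theta_{\alpha(T)}$ vanishes at $0$ to the order $(g+1-|T|)/2$ and has the parity of this number. When the order is at least $2$, Riemann's vanishing theorem gives $\theta_T(\int_{P_1}^{P_2}\omega)=0$ for all $P_1,P_2\in X$. See \cite[Chap.~IIIa]{Mu} and \cite[Chap.~I]{Fay}.

(b) Thomae's first and second formulas \cite{ER} give
\begin{align*}
|\theta_T(0)|^2&=\kappa W_T&&\text{if }|T|=g+1,\\
\nabla\theta_T(0)&=k_Tp_T\ \text{ with }\ |k_T|^2=\tfrac14\kappa W_T&&\text{if }|T|=g-1.
\end{align*}

(c) Let $t_1,t_2>0$ be near each other, let $v=\int_{t_1}^{t_2}\omega$, and put $r_T(t)=\prod_{i\in T}\sqrt{\ell_i(t)}$. Let $E\sim t_2-t_1$ be the prime form in the coordinate $t$. The formula for the hyperelliptic Szeg\H o kernel, and the definition of $E$ by any nonsingular odd characteristic \cite[Chaps.~I, II]{Fay}, give
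\[
\frac{\sqrt{w(t_1)w(t_2)}}{E}\,\theta_T(v)=
\begin{cases}
\theta_T(0)\,\dfrac{r_T(t_2)r_{T'}(t_1)+r_{T'}(t_2)r_T(t_1)}{2(t_2-t_1)},&|T|=g+1,\\[3mm]
k_T\,r_T(t_2)r_T(t_1),&|T|=g-1,
\end{cases}
\]
where the root on the left reduces to $w(t_1)$ when $t_2=t_1$.

Facts (b) and (c) are usually stated for finite branch points. They are preserved when one $\ell_i$ is multiplied by a positive constant. Hence they extend by continuity to $z_i=\infty$, by way of $\ell_i=1+t/z_i$.

By (a) and (c), the vector of all the $\theta_T(v)$ is proportional to the vector of the right sides, completed by zeros. By analytic continuation this holds for all $0<t_1<t_2$. Divide the right sides by $t_2^{(g-1)/2}$, and let $t_1\to0$ and $t_2\to\infty$. The limiting vector is nonzero, since some $T$ with $|T|=g-1$ avoids the variables $0$ and $\infty$. So there is a constant $F$ such that
\[
\theta_T(u)=\tfrac12F\theta_T(0)(x_Ty_{T'}+x_{T'}y_T)\qquad\text{or}\qquad\theta_T(u)=Fk_Tx_Ty_T
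\]
in the two cases, and $\theta_T(u)=0$ otherwise. The $\theta_\alpha$ have no common zero, since the sum of (\ref{diag}) over $\alpha$ is positive by Poisson summation on $2\Lambda$. Hence $F\neq0$. Substitution in (\ref{start2}) and use of (b) prove the lemma. \quad$\Box$

\medskip
It remains to verify (\ref{hyp}). Fix a nonzero $\lambda\in\Lambda$, and consider the holomorphic differential $\phi=\lambda^*G^{-1}\omega$. Its periods are the numbers $H(\mu,\lambda)$ with $\mu\in\Lambda$, which have integral imaginary parts. Also
\[
\int_0^\infty\phi=H(u,\lambda),\qquad\int_X|\phi|^2=\|\lambda\|^2,
\]
where $|\phi|^2=\frac i2\phi\wedge\bar\phi$. Integrating from a branch point, we obtain a nonconstant harmonic function
\[
h=\im\int\phi:\ X\to\mathbb R/\Z
\]
that changes sign when the sheets are interchanged. Every even function of $h$ is therefore a single-valued function of $t$. For any continuous $\Phi$ of period $1$,
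\begin{equation}\label{equi}
\int_X\Phi(h)\,|\phi|^2=\|\lambda\|^2\int_0^1\Phi(x)\,dx.
\end{equation}
Indeed, $\Phi$ differs from its mean by $\Psi''$ for some periodic $\Psi$, and $\Psi''(h)|\phi|^2$ is the Laplacian of $\Psi(h)$, whose integral over $X$ vanishes.

\hd{Lemma 4.}
{\em With $\gamma$ as in (\ref{gL}), $|\re H(u,\lambda)|\leq(1-\gamma)\|\lambda\|^2$.}

\hd{Proof.}
Let $\mathcal R_\vartheta$ be the ray $\arg t=\vartheta$. The open sector $|\arg t|<\pi\gamma$ contains no branch point, and $\phi/dt$ is $O(|t|^{-1/2})$ at $0$ and $O(|t|^{-3/2})$ at $\infty$. So for $|\vartheta|<\pi\gamma$ the path of integration may be turned to $\mathcal R_\vartheta$. The Cauchy--Riemann equations then give
\begin{equation}\label{flux}
|\re H(u,\lambda)|\leq\int_{\mathcal R_\vartheta}|\partial_nh|\,|dt|,
\end{equation}
where $\partial_n$ is the normal derivative.

For $j>0$ let $\Psi$ be an even function of period $1$ with $\Psi'(x)=\tanh(j\sin2\pi x)$. Then $\int_0^1|\Psi''|\leq4$. The function $V=\Psi(h)$ is bounded on the $t$-plane. Away from the branch points its Laplacian is $\varrho=\Psi''(h)|\phi/dt|^2$. Since $X$ has two sheets, (\ref{equi}) gives
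\begin{equation}\label{mass}
\int_\C\varrho\,dA=0,\qquad\int_\C|\varrho|\,dA\leq2\|\lambda\|^2.
\end{equation}
Moreover $\varrho$ is $O(|t+z_i|^{-1})$ at a finite branch point and $O(|t|^{-3})$ at infinity. Its logarithmic potential is therefore bounded, and Liouville's theorem gives
\[
V(t)=\text{const}+\frac1{2\pi}\int_\C\ln|t-\zeta|\,\varrho(\zeta)\,dA(\zeta).
\]
The integral of $\big|\partial_n\ln|t-\zeta|\big|$ along $\mathcal R_\vartheta$ is the angle that the ray subtends at $\zeta$. This equals $\pi$ minus the angular distance between $\arg\zeta$ and $\vartheta$. If $0<\vartheta<\pi\gamma\leq\pi/2$, the angular distances from $\arg\zeta$ to $\vartheta$ and to $-\vartheta$ add up to at least $2\vartheta$. Hence, by (\ref{mass}),
\[
\int_{\mathcal R_\vartheta\cup\mathcal R_{-\vartheta}}|\Psi'(h)|\,|\partial_nh|\,|dt|
=\int_{\mathcal R_\vartheta\cup\mathcal R_{-\vartheta}}|\partial_nV|\,|dt|
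\leq\frac{2\pi-2\vartheta}{2\pi}\cdot2\|\lambda\|^2 .
\]
As $j\to\infty$, $|\Psi'(h)|$ increases to $1$ except where $h=0$ or $h=1/2$. The exceptional set has zero area, so it meets almost every ray in a set of zero length. For almost every $\vartheta\in(0,\pi\gamma)$, monotone convergence and (\ref{flux}) yield
\[
2|\re H(u,\lambda)|\leq2(1-\vartheta/\pi)\|\lambda\|^2 .
\]
Now let $\vartheta\to\pi\gamma$. \quad$\Box$

\hd{Lemma 5.}
{\em With $L$ as in (\ref{gL}), $\|\lambda\|^2\geq\pi/L$.}

\hd{Proof.}
We may suppose that $\lambda$ is a shortest nonzero period. Then $\lambda\notin2\Lambda$, so by unimodularity some period of $\phi$ has odd imaginary part. The periods are generated by twice the integrals between branch points. Hence $h$, which equals $0$ or $1/2$ at each branch point, takes both values at branch points.

The sets $h=0$ and $h=1/2$ project to disjoint finite graphs on the $t$-sphere. At an ordinary point of either graph an even number of edges meet, because $h$ is harmonic. At a branch point the integral of $\phi$ from that point is an odd function of the local parameter on $X$. It therefore vanishes to odd order, and an odd number of edges meet on the sphere. Each component of a finite graph has an even number of vertices of odd degree. Thus each of the two graphs contains an arc joining two branch points.

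Move the ends of one arc to $-1,0$ and those of the other to $\zeta,\infty$ by a linear fractional map. Then $|\zeta|$ is one of the cross ratios in (\ref{gL}), whose maximum is at least $1$. By Teichm\"uller's modulus theorem \cite[Chap.~III]{Ah}, the complement of the two arcs is conformally an annulus whose radii have ratio at most $16(|\zeta|+1)\leq e^L$. So a function equal to $0$ on one arc and to $1$ on the other has Dirichlet integral at least $2\pi/L$. Twice the distance from $h$ to the nearest integer is such a function, and its Dirichlet integral over the sphere is $2\|\lambda\|^2$. \quad$\Box$

\hd{Proof of Theorem 1.}
By Lemmas 3, 4, and 5, Theorem 2 applies. It gives every assertion through (\ref{main}), and also
\[
\lim a_m^2=\frac1{\kappa^2\det(2Y)}=\frac{(2\pi^2)^g}{\det G}.
\]
By Lemma 4, the lattice point nearest to $u/2$ is $0$, so $\|u\|/2$ is at most the covering radius of $\Lambda$. In real dimension $2g$, the covering radius of a lattice times the length of the shortest nonzero vector of its dual is at most $g$ \cite{Ba}. The dual of $\Lambda$ with respect to $\re H$ is $i\Lambda$, and so Lemma 5 gives $\|u\|\leq2g\sqrt{L/\pi}$. Since $|v_k|\leq\sqrt{G_{kk}}\,\|v\|$ by the Schwarz inequality, (\ref{comp}) follows. \quad$\Box$

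\section{Application to uniform approximation}

We return to (\ref{I}) with positive variables. These may now coincide, as they do in integrals of the second and third kinds, and their ratios may be arbitrarily large.

\hd{Theorem 3.}
{\em Let $1\leq\nu<r$. There is a constant $C$, depending only on $r$, with the following property. For every $N\geq2$ and all positive $z_1,\ldots,z_r$, the procedure below approximates $I_\nu(z)$ with relative error at most $2^{-N}$. It uses at most one logarithm and at most $C\log N$ arithmetic operations, comparisons, and square roots of positive numbers.}

\medskip
A vanishing variable merely lowers $\nu$ and $r$ by $1$. Hence the theorem covers $R_C$, $R_F$, $R_D$, and $R_J$, complete or incomplete, in all the limiting cases of \cite{CG} and everywhere between them. It also covers $R_G$, which is a combination of values of $R_D$ with positive polynomial coefficients \cite[\S1]{CG}.

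\hd{Proof.}
Implied constants depend only on $r$. Arrange the variables in increasing order, and write
\[
I_\nu(z)=J(z)\prod_{i>\nu}z_i^{-1/2},\qquad J(z)=\int_0^\infty f_1f_2\,\frac{dt}t,
\]
where
\[
f_1(t)=\prod_{i\leq\nu}(1+z_i/t)^{-1/2},\qquad f_2(t)=\prod_{i>\nu}(1+t/z_i)^{-1/2}.
\]
The function $J$ is homogeneous of degree $0$. Integration over $z_\nu\leq t\leq2z_\nu$ shows that $J\geq3^{-r/2}\ln2$, so a small absolute error in $J$ is also a small relative error. Let $0<\delta\leq1/2$. We change the variables in three steps.

First we shorten the gap between $z_\nu$ and $z_{\nu+1}$. Following \cite{CG}, write
\[
f_1f_2=(f_1+f_2-1)+(1-f_1)(1-f_2).
\]
Let $q=z_\nu/z_{\nu+1}$. Since $1-f_1\leq r\min(1,z_\nu/t)$ and $1-f_2\leq r\min(1,t/z_{\nu+1})$, the last term contributes $O(\sqrt q)$ to $J$ by (\ref{A2}). If $q<\delta$, multiply $z_1,\ldots,z_\nu$ by $K=\delta/q$; otherwise let $K=1$. Call the new variables $z'$. The contribution of $f_1+f_2-1$ decreases by the Frullani integral $\int_0^\infty[f_1(t)-f_1(t/K)]\,dt/t=\ln K$. Hence
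\[
J(z)=\ln K+J(z')+O(\sqrt\delta).
\]

Second, rescale so that $z'_\nu=1$, whence $z'_{\nu+1}\leq1/\delta$. Raise each variable smaller than $\delta$ to $\delta$. This alters its factor in $f_1$ by at most $\min(1,\delta/t)$, while the factor with index $\nu$ is at most $\sqrt t$. Similarly, lower each variable greater than $\delta^{-2}$ to $\delta^{-2}$. This alters its factor in $f_2$ by at most $\min(1,\delta^2t)$, while the factor with index $\nu+1$ is at most $(\delta t)^{-1/2}$. Each of these changes moves $J$ by at most $4\sqrt\delta$.

Third, multiply the $i$th variable by $(1+\delta)^i$, which multiplies $J$ by $1+O(\delta)$. Calling the result $z''$, we have
\[
J(z)=\big[\ln K+J(z'')\big]\big(1+O(\sqrt\delta)\big).
\]

Adjoin to $z''$ the variable $0$ if $\nu$ is odd, and the variable $\infty$ if $r-\nu$ is odd. Then $I_\nu(z'')$ is the integral $u_k$ of (\ref{u}), with
\[
k=\lceil\nu/2\rceil,\qquad g=k+\lceil(r-\nu)/2\rceil-1,\qquad\gamma=1/2.
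\]
All the $\Delta_{ij}$ and all the $z''_i$ lie between $\delta^2$ and $2^r\delta^{-2}$. Therefore $L=O(\ln(1/\delta))$ and $1/u_k\leq\delta^{-O(1)}$. Also $G_{kk}\leq\delta^{-O(1)}$, because any $t$ is within $\delta^2/2$ of at most one branch point, and the integrand of $G_{kk}$ is $O(|t|^{-3})$ for $|t|\geq2^{r+1}\delta^{-2}$. By (\ref{comp}), the relative error of $u_k^{(m)}$ is at most $\delta$ once $2^m$ exceeds a constant times $\ln^2(1/\delta)$.

It suffices to take $\delta=2^{-2^j}$, where $2^j$ is the least power of $2$ exceeding $2N$ plus a suitable constant. This number is found by $j$ squarings. Both $j$ and $m$ are $O(\log N)$, and each step of (\ref{iter}) takes $O(1)$ operations. \quad$\Box$

\section{Application to the gamma function}

Let $M(N)$ be the cost of multiplying two $N$-bit numbers. Under the usual regularity assumptions on $M$, quotients, roots, and fixed algebraic numbers cost $O(M(N))$, and $\pi$ costs $O(M(N)\log N)$ \cite{Br}. Borwein and Zucker \cite{BZ} used elliptic integrals to obtain the latter bound for $\Gamma(k/24)$. For other denominators, such as $5$, the standard method of summing a series by binary splitting costs $O(M(N)\log^2N)$.

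\hd{Theorem 4.}
{\em For each fixed positive rational $x$, the iteration (\ref{iter}) yields $N$ bits of $\Gamma(x)$ in $O(M(N)\log N)$ bit operations.}

\hd{Proof.}
By the recurrence and reflection formulas we may assume that $x=k/q<1/2$. Take $w^2=1+t^q$, adjoining the variable $\infty$ if $q$ is odd. No branch point lies on the positive axis, so Theorem 1 applies, with algebraic starting values. We have $qu_k=B(x,\frac12-x)$. By the reflection and duplication formulas this is equivalent to
\[
\Gamma(x)^2=2^{1-2x}q\cos(\pi x)\,u_k\,\Gamma(2x).
\]
With $x'=\min(2x,1-2x)$, this expresses $\Gamma(x)^2$ as a known factor times $\Gamma(x')^{\pm1}$. The sequence $x,x',x'',\ldots$ either reaches $1/2$ or enters a cycle. A cycle of length $j$ determines the power $2^j\mp1$ of each gamma value in it. In either case $\Gamma(x)$ is a fixed product of rational powers of $\pi$, of $u_1,\ldots,u_g$, and of positive algebraic numbers.

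By (\ref{comp}) it suffices to take $m$ steps with $2^m=O(N)$, so only the working precision remains to be bounded. By Lemma 2 and the remark on scaling before it, all quantities in step $j$ are at most $\exp O(2^j)$ in magnitude. The numbers $a_j(S)$ with $j\geq1$ are positive and have a positive limit, so the divisors and radicands are bounded away from $0$. Thus step $j$ magnifies a small absolute error by at most $\exp O(2^j)$, and all the steps together magnify it by at most $\exp O(2^m)$. In (\ref{out}), $|\av{b_m}|\geq\exp(-O(2^m))$ and $\av{d_m}$ tends to an invertible matrix. Fixed-point arithmetic with $O(N)$ bits is therefore enough. \quad$\Box$

\appendix
\begin{center}
\Large\bf Appendix
\end{center}
\section*{Elementary inequalities}

Let $\Lambda$ be a lattice of real dimension $2g$ in which $x_\mu=L\|\mu\|^2/\pi\geq1$ for all $\mu\neq0$. Then
\begin{equation}\label{A1}
\sum_{\mu\neq0}2yx_\mu e^{-yx_\mu}\leq3\cdot9^g\,e^{-y/2},\qquad y\geq4g.
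\end{equation}
Also,
\begin{equation}\label{A2}
\int_0^\infty\min(1,q/t)\min(1,t)\,\frac{dt}t=q\Big(2+\ln\frac1q\Big)\leq2\sqrt q,\qquad0<q\leq1.
\end{equation}

To prove (\ref{A1}), arrange the $x_\mu$ in increasing order as $x_1,x_2,\ldots$\,. The open balls of radius $\frac12\sqrt{\pi/L}$ about the lattice points are disjoint, and comparison of volumes gives $j\leq(2\sqrt{x_j}+1)^{2g}\leq(9x_j)^g$. From $te^{-t/2}\leq2/e$ and $x-1\geq\ln x$ we obtain
\[
2yx_je^{-yx_j}\leq\frac4e\,e^{-y/2}x_j^{-y/2}\leq\frac4e\,e^{-y/2}\min\{1,(9^g/j)^2\}.
\]
The sum of the minima is at most $2\cdot9^g$, and $8/e<3$.

The equality in (\ref{A2}) comes from splitting the integral at $q$ and $1$. The inequality follows from $\ln x\leq x-1$ with $x=q^{-1/2}$.

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, {\em Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., Providence, RI, 2006.

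\bibitem{AMV} L. Alvarez-Gaum\'e, G. Moore, and C. Vafa, {\em Theta functions, modular invariance, and strings}, Comm. Math. Phys., 106 (1986), pp. 1--40.

\bibitem{Ba} W. Banaszczyk, {\em New bounds in some transference theorems in the geometry of numbers}, Math. Ann., 296 (1993), pp. 625--635.

\bibitem{Bo} C. W. Borchardt, {\em \"Uber das arithmetisch-geometrische Mittel aus vier Elementen}, Monatsber. Akad. Wiss. Berlin (1876), pp. 611--621.

\bibitem{BZ} J. M. Borwein and I. J. Zucker, {\em Fast evaluation of the gamma function for small rational fractions using complete elliptic integrals of the first kind}, IMA J. Numer. Anal., 12 (1992), pp. 519--526.

\bibitem{BM} J.-B. Bost and J.-F. Mestre, {\em Moyenne arithm\'etico-g\'eom\'etrique et p\'eriodes des courbes de genre 1 et 2}, Gaz. Math., 38 (1988), pp. 36--64.

\bibitem{Br} R. P. Brent, {\em Fast multiple-precision evaluation of elementary functions}, J. Assoc. Comput. Mach., 23 (1976), pp. 242--251.

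\bibitem{C95} B. C. Carlson, {\em Numerical computation of real or complex elliptic integrals}, Numer. Algorithms, 10 (1995), pp. 13--26.

\bibitem{CG} B. C. Carlson and J. L. Gustafson, {\em Asymptotic approximations for symmetric elliptic integrals}, SIAM J. Math. Anal., 25 (1994), pp. 288--303; arXiv:math/9310223.

\bibitem{Cox} D. A. Cox, {\em The arithmetic-geometric mean of Gauss}, Enseign. Math., 30 (1984), pp. 275--330.

\bibitem{CT} J. E. Cremona and T. Thongjunthug, {\em The complex AGM, periods of elliptic curves over $\C$ and complex elliptic logarithms}, J. Number Theory, 133 (2013), pp. 2813--2841.

\bibitem{DL} R. Donagi and R. Livn\'e, {\em The arithmetic-geometric mean and isogenies for curves of higher genus}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 28 (1999), pp. 323--339.

\bibitem{Du} R. Dupont, {\em Moyenne arithm\'etico-g\'eom\'etrique, suites de Borchardt et applications}, thesis, \'Ecole polytechnique, 2006.

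\bibitem{EK} N. D. Elkies and J. Kieffer, {\em Fast evaluation of Riemann theta functions in any dimension}, preprint, 2025.

\bibitem{ER} V. Z. Enolski and P. H. Richter, {\em Periods of hyperelliptic integrals expressed in terms of $\theta$-constants by means of Thomae formulae}, Philos. Trans. Roy. Soc. A, 366 (2008), pp. 1005--1024.

\bibitem{Fay} J. D. Fay, {\em Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, Berlin, 1973.

\bibitem{Ja} F. Jarvis, {\em Higher genus arithmetic-geometric means}, Ramanujan J., 17 (2008), pp. 1--17.

\bibitem{KS} D. Karp and S. M. Sitnik, {\em Asymptotic approximations for the first incomplete elliptic integral near logarithmic singularity}, arXiv:math/0604026.

\bibitem{KZ} D. Karp and Y. Zhang, {\em Convergent expansions and bounds for the incomplete elliptic integral of the second kind near the logarithmic singularity}, arXiv:2208.05242.

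\bibitem{Ki} J. Kieffer, {\em Sign choices in the AGM for genus two theta constants}, Publ. Math. Besan\c con (2022), pp. 37--58.

\bibitem{LT} H. Labrande and E. Thom\'e, {\em Computing theta functions in quasi-linear time in genus two and above}, LMS J. Comput. Math., 19A (2016), pp. 163--177.

\bibitem{Lo} J. L. L\'opez, {\em Asymptotic expansions of symmetric standard elliptic integrals}, SIAM J. Math. Anal., 31 (2000), pp. 754--775.

\bibitem{Mu} D. Mumford, {\em Tata Lectures on Theta I, II}, Birkh\"auser, Boston, 1983, 1984.

\end{thebibliography}

\end{document}
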